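\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sV}{\mathscr V}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}

\title[Fano manifolds containing a homogeneous divisor]{Fano manifolds containing a rational homogeneous divisor with arbitrary normal bundle}
\author{Claude}
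\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14M17, 14E30}
\keywords{Fano manifolds, rational homogeneous spaces, extremal contractions, formal functions}

\begin{document}

\begin{abstract}
Let $A$ be a divisor in a complex Fano manifold $X$, isomorphic to a rational homogeneous space of pseudoindex at least three. We classify the pairs $(X,A)$, with no assumption on the normal bundle or on the Picard number of $A$. This extends a theorem of Liu, in which $A$ has Picard number one and ample conormal bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, line bundles are often written additively, and $\bbP(\sE)$ parametrizes one-dimensional quotients. A single divisor of a prescribed type can determine the structure of a Fano manifold. We study divisors which are rational homogeneous spaces $G/P$ of \emph{pseudoindex at least three}. This condition means that $G/P$ is not a $\bbP^1$-bundle. It holds for every space of Picard number one other than $\bbP^1$, and it is stable under products. Ample homogeneous divisors were classified by Watanabe, whose list reads as follows in our range.

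\begin{thm}[{\cite[Theorem 1]{Wat08}}]\label{watanabe}
Let $A$ be an ample divisor in a projective manifold $X$ of dimension $n\geq3$. If $A$ is rational homogeneous of pseudoindex at least three, then $(X,A)$ is one of the following:
\begin{enumerate}
\item $(\bbP^n,\bbP^{n-1})$;
\item $(Q^n,Q^{n-1})$, $n\geq4$;
\item $(\bbP^n,Q^{n-1})$, $n\geq4$;
\item $X$ is $\bbP^k\times\bbP^k$ or $\Gr(2,2k)$ with $k\geq3$, or $E_6/P_1$, and $A$ is a smooth hyperplane section of its minimal embedding.
\end{enumerate}
\end{thm}

At the other extreme, Fano manifolds containing a divisor $\bbP^{n-1}$ with negative normal bundle were classified by Bonavero--Campana--Wi\'sniewski \cite{BCW02} and Tsukioka \cite{Tsu06}. Casagrande--Druel \cite{CD15} described the Fano manifolds of Picard number three containing a prime divisor of Picard number one; see also \cite{Fuj12}. Liu \cite[Theorem 1.2]{Liu20} then classified the Fano manifolds containing a rational homogeneous divisor of Picard number one with negative normal bundle. Embedded manifolds swept out by homogeneous divisors of Picard number one are treated in \cite{Wat11}.

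Our main result removes the sign condition from Liu's theorem and allows $A$ to have any Picard number. In particular, the normal bundle may be positive on some curves and negative on others. Below, $B$ denotes a rational homogeneous space, possibly a point, and $h$ denotes the pull-back of $\sO_{\bbP^k}(1)$.

\begin{thm}\label{main}
Let $X$ be a projective manifold of dimension $n\geq3$, and let $A\subset X$ be a divisor isomorphic to a rational homogeneous space of pseudoindex at least three. Put $L=\sN_{A/X}$. Then $X$ is Fano if and only if $L-K_A$ is ample and one of the following holds.
\begin{enumerate}
\item A homogeneous projection $A=G/P\to G/P'=Y$, where $P\subseteq P'\subseteq G$, extends to a morphism $X\to Y$ of one of three kinds:
\begin{enumerate}
\item $X=\bbP(\sV)$ and $A=\bbP(\sE)$ for an exact sequence $0\to\sO_Y\to\sV\to\sE\to0$ of vector bundles, with $-K_Y-\det\sE$ ample;
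\item $X=\{q+cs^2=0\}\subset\bbP(\sE\oplus\sO_Y s)$ and $A=X\cap\{s=0\}$, where $\sM$ is a line bundle, $q\in H^0(Y,S^2\sE\otimes\sM)$ is nowhere degenerate, and $0\neq c\in H^0(Y,\sM)$ has smooth or empty zero scheme;
\item $(X,A)\to Y$ is a locally trivial bundle whose fiber is one of the pairs in Theorem \ref{watanabe}\,(3), (4).
\end{enumerate}
\item $X$ is the blow-up of $X_1$ along a smooth divisor of $A_1$, where $(X_1,A_1)$ is as in (1), and $A$ is the strict transform of $A_1$.
\item $X$ is a conic bundle over $Y=\bbP^k\times B$, $k\geq3$. More precisely, for some $\lambda\in\Pic(Y)$ it is a member of $|2\xi+2h|$ on $\bbP(\sO_Y(-\lambda)\oplus\sO_Y\oplus\sO_Y(-h))$, where $\xi$ is the tautological class. The divisor $A=X\cap\bbP(\sO_Y\oplus\sO_Y(-h))$ is the double cover $Q^k\times B$ of $Y$ branched along $Q^{k-1}\times B$.
\item $A\simeq Q^k\times B$ with $k\geq 3$, and $A\sim2A''$, where $A''\simeq\bbP^k\times B$ has normal bundle $h$ and $(X,A'')$ is as in (1), (2) or (3).
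\end{enumerate}
\end{thm}

In (1a) and (1b) the bundle $\sE$ is the direct image of $L$, so it is an irreducible homogeneous bundle. For Picard number one we obtain the following list. Its part $a<0$ is Liu's theorem, in its corrected form.

\begin{cor}\label{rankone}
Let $A$ be a divisor in a projective manifold $X$ of dimension $n\geq3$. Suppose that $A$ is rational homogeneous of Picard number one and index $r$, and write $\sN_{A/X}=\sO_A(a)$. Then $X$ is Fano if and only if $a>-r$ and one of the following holds:
\begin{enumerate}
\item[(i)] $(X,A)$ appears in Theorem \ref{watanabe};
\item[(ii)] $X=\bbP(\sO_A\oplus\sO_A(a))$ with $a<r$, and $A$ is a section;
\item[(iii)] $X$ is the blow-up of a pair $(X_1,A_1)$ as in (i) or (ii), with normal bundle $\sO(b)$ and $b>a$, along a smooth member of $|\sO_{A_1}(b-a)|$, and $A$ is the strict transform of $A_1$;
\item[(iv)] $(X,A)$ is as in Theorem \ref{main}\,(3), with $Y=\bbP^{n-1}$, $\lambda=ah$ and $a\leq2$;
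\item[(v)] $X$ is the blow-up of $\bbP(\sO_{\bbP^{n-1}}\oplus\sO_{\bbP^{n-1}}(b))$, $2\leq b<n$, along a smooth hypersurface of degree $b-1$ in a section with normal bundle $\sO(b)$, and $A\simeq Q^{n-1}$ is linearly equivalent to twice the strict transform of this section.
\end{enumerate}
\end{cor}

\begin{remark}
Theorem \ref{main} is false for pseudoindex two, and we give no classification in that case. For instance, let $\ell$ be a $(-1)$-curve on a del Pezzo surface $\Pi$ of degree one. Then $A=\ell\times\bbP^{n-2}\subset X=\Pi\times\bbP^{n-2}$ has $\rho(X)=\rho(A)+8$ and is not on the list.
\end{remark}

As in \cite{BCW02,Tsu06,CD15,Liu20}, we contract an extremal ray on which $A$ is positive. The main difficulty is to bound the degree of $A$ on one-dimensional fibers, since $A$ need neither move nor be contractible to a point. We lift sections from $A$ to its formal neighborhood and examine them on ruled surfaces swept out by the fibers. The lifting and algebraization techniques are classical for ample divisors \cite{Har70,Som76}. Here they show that the minimal curves of the ray have degree one on $A$, unless $A$ is divisible in $\Pic(X)$, which leads to case (4).

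\section{Examples and extension criteria}

\subsection{Examples}

We first check that the pairs on the list are Fano. The condition on $L-K_A=-K_X|_A$ is clearly necessary.

\begin{lemma}\label{converse}
In each case of Theorem \ref{main}, if $L-K_A$ is ample, then $X$ is Fano.
\end{lemma}

\begin{proof}
It suffices to find a morphism $\varphi$ for which $A$ is relatively ample and
\begin{equation}\label{tau}
-K_X\equiv\tau A+\varphi^*D,\qquad \tau>0,\quad D\text{ ample}.
\end{equation}
Indeed, $tA+\varphi^*D$ is then ample for small $t>0$. For $t$ slightly larger than $\tau$ it is ample on $A$, hence nef.

In (1a) take $\tau=\operatorname{rk}\sV$ and $D=-K_Y-\det\sE$. In (1b), if $\operatorname{rk}\sE=d+1$, then $2\det\sE+(d+1)\sM=0$, so $\tau=d$ and $D=-K_Y+\frac{d-1}2\sM$. In (1c) the identity component of the structure group is semisimple. Thus a combination of $K_{X/Y}$ and $A$ which is trivial on the fibers is numerically trivial, and $D=-K_Y$. In these three cases $\tau>1$.

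In (2) the class $\sN_{A_1/X_1}-L$ is effective, hence nef, so $X_1$ is Fano. As $\tau>1$, the divisor $D_1=-K_{X_1}-A_1$ is ample, and $-K_X=A+\sigma^*D_1$ for the blow-up $\sigma$. In (3) take $\tau=1$ and $D=-K_Y-h$. In (4) apply the previous cases to $A''$.
\end{proof}

\begin{example}
Taking $Y=A$ in (1a), we see that every $L$ with $\pm L-K_A$ ample occurs. The blow-up of $Q^n$ along a smooth linear section $Q^k$, $3\leq k\leq n-3$, is of type (1b), with $A=Q^k\times\bbP^{n-k-1}$ and $L=\sO(1,-1)$.

The sequence in (1a) need not split. Let $Y$ be one family of $d$-planes in $Q^{2d}$, $d\geq3$, let $X\to Y$ be the universal plane, and let $A$ be the preimage of $Q^{2d-1}$. A splitting would give a map from $Y$ to the affine variety $Q^{2d}\setminus Q^{2d-1}$, hence a point common to all the planes.
\end{example}

\subsection{Extension of sections}

From now on, a \emph{pair} $(X,A)$ consists of a rationally connected projective manifold $X$ of dimension $n\geq3$ and a divisor $A\simeq G/P$ of pseudoindex at least three. We write $L=\sN_{A/X}$, and $s$ for the canonical section of $\sO_X(A)$. A \emph{general curve} is a general complete intersection of very ample divisors.

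We use the following standard facts. The variety $A$ is locally rigid. Effective divisors on $A$ are nef. Nef line bundles are globally generated, and their section rings are generated in degree one with quadratic relations \cite{Ram87}. Every contraction of $A$ is a Zariski locally trivial homogeneous projection, whose base and fiber are points or again have pseudoindex at least three.

\begin{lemma}\label{homog}
Let $D$ be a line bundle on $A$.
\begin{enumerate}
\item $H^1(A,D)=0$.
\item Let $T$ be a projective manifold mapping generically finitely onto $A$ or onto a prime divisor of $A$. If $D|_T$ is numerically an effective $\bbQ$-divisor, then $D$ is nef. If $D|_T\equiv0$, then $D=0$.
\item The product of two non-zero effective divisors has positive degree. In particular, they meet, and each is connected.
\item If $\dim A\geq3$, three non-zero nef classes whose product has degree zero are proportional.
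\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of an elementary contraction $p$ of $A$ have dimension at least two. If $D$ is nef, (1) is Kodaira vanishing. Otherwise $-D$ is $p$-ample for some $p$, and $p_*D=R^1p_*D=0$. Every divisor is covered by curves contracted by $p$, for each $p$. This gives (2), and (3) follows.

In (4), choose members $D_1,D_2,D_3$ with empty intersection. Suppose that $D_1$ is $p$-ample and $D_2$ is $p$-trivial. The fiber of $p$ through a point of $D_2\cap D_3$ contains a curve of $D_2\cap D_3$, and this curve meets $D_1$, a contradiction. So the three classes are pull-backs of ample classes under the same contraction. Its base has dimension two, hence is $\bbP^2$.
\end{proof}

If $A$ is a finite cover of a manifold $Y$, then (1) and (3) also hold on $Y$, and effective divisors on $Y$ are semiample. Moreover $Y$ is rationally connected, so it is simply connected and $\Pic(Y)=H^2(Y,\bbZ)$ is torsion free.

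Let $D\in\Pic(X)$. Since $H^1(A,D-tL)=0$ for all $t$, \emph{every section of $D|_A$ lifts to the formal completion of $X$ along $A$}. The next two lemmas algebraize such lifts.

\begin{lemma}\label{surface}
Let $\Theta,\Gamma$ be disjoint effective divisors on a smooth projective surface $\Pi$ over a field, with $\Theta-\Gamma$ ample. Then every formal section of a line bundle $D$ along $\Theta$ comes from a section on $\Pi\setminus\Gamma$.
\end{lemma}

\begin{proof}
For $j\gg0$ we have $H^1(D-j(\Theta-\Gamma))=0$, so the restriction to $j\Theta$ extends to a section $u_j$ of $D+j\Gamma$. The difference $u_{j+1}-u_j$ lies in $H^0(D+\Gamma-j(\Theta-\Gamma))$, which vanishes for $j\gg0$.
\end{proof}

Suppose that $\varphi\colon X\to Y$ is a morphism to a projective variety which is finite on $A$. The pull-back $D$ of an ample line bundle is very ample on $A$. Hence:
\begin{itemize}
\item[$(*)$] if $C$ is a smooth rational curve contracted by $\varphi$ and $A\cdot C\geq2$, then some section of $D|_A$ is not constant on the scheme $A\cap C$.
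\end{itemize}

\begin{lemma}\label{extension}
Suppose that $A^2\cdot H^{n-2}>0$ for some ample $H$; for instance, that $L$ is nef and non-zero. Then for all $D\in\Pic(X)$, every section of $D|_A$ extends to a rational section of $D$ whose poles are disjoint from $A$. Consequently:
\begin{enumerate}
\item the kernel of $\Pic(X)\to\Pic(A)$ is generated by prime divisors disjoint from $A$;
\item every curve as in $(*)$ meets a prime divisor disjoint from $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the section to a formal section $\hat u$. We may take $H$ very ample. Let $\Pi$ be the generic fiber of a general projection $X\dashrightarrow\bbP^{n-2}$. It is a smooth projective surface over $\bbC(\bbP^{n-2})$ with function field $\bbC(X)$. The curve $A_\Pi$ is integral with positive square. By the Hodge index theorem, the curves disjoint from it form a negative definite configuration. So $jA_\Pi-\Gamma$ is ample for some $j$ and some effective $\Gamma$ supported on them.

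By Lemma \ref{surface}, $\hat u$ agrees with a rational section to all orders at the generic point of $A$. Write this section as $a/b$ near $x\in A$. The schemes $tA$ have no embedded points, so $a\in\bigcap_t(b,s^t)=(b)$ in $\sO_{X,x}$. Thus the rational section is regular along $A$.

For (1), extend a nowhere vanishing section. For (2), extend the section in $(*)$; it must have a pole on $C$.
\end{proof}

A \emph{ruling} for $\varphi$ is a $\bbP^1$-bundle $U\to T$ over a projective manifold of dimension at least $n-2$, together with a morphism $\mu\colon U\to X$ which embeds each fiber as a curve contracted by $\varphi$, such that the induced map $T\to Y$ is generically finite. The divisor $\mu^*A$ is finite over $T$. After a generically finite base change we can write
\[
\mu^*A=\textstyle\sum_i m_i\Sigma_i
\]
with distinct sections $\Sigma_i$. Let $N_i\in\Pic(T)$ be the normal bundle of $\Sigma_i$, and view $D_{ij}=\Sigma_i\cap\Sigma_j$ as a divisor on $T$. Since $\Sigma_i-\Sigma_j$ is a pull-back, $N_i+N_j=2D_{ij}$.

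\begin{lemma}\label{ruling}
For every ruling the following hold.
\begin{enumerate}
\item If two of the $\Sigma_i$ meet, then $L$ is nef and non-zero.
\item If $L$ is not nef, there are at most two $\Sigma_i$. If there are two, they are disjoint and $N_1=-N_2$.
\item If $L$ is nef and non-zero, a divisor disjoint from $A$ meets a general curve of the ruling in at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the ruled surface over a general curve $C\subset T$, and put $n_i=N_i\cdot C$.

(1) Let $D_{12}\neq0$, so that $n_1+n_2>0$. Suppose that $n_1>n_2$. On $\Pi$ the section $\Sigma_1$ is nef and big, and $\Sigma_1-\Sigma_2$ is numerically a positive multiple of a fiber. A curve orthogonal to $\Sigma_1$ would be negative on $\Sigma_2$, hence equal to $\Sigma_2$, which meets $\Sigma_1$. So $\Sigma_1$ is ample, and $\mu^*A|_\Pi$ has the same support as an ample divisor. By Lemma \ref{surface}, formal sections along $A$ of a line bundle from $Y$ pull back to global sections on $\Pi$. These are constant on the fibers, contradicting $(*)$.

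By symmetry $n_1=n_2$. General curves span $N_1(T)$, so $N_1\equiv N_2\equiv D_{12}$. Hence
\[
L|_{\Sigma_1}\equiv m_1D_{12}+\textstyle\sum_{i\neq1}m_iD_{1i}
\]
is effective and non-zero, and Lemma \ref{homog}\,(2) applies.

(2) The sections are disjoint by (1). Three disjoint sections would give $N_1\equiv0$, hence $L|_{\Sigma_1}\equiv0$ and $L=0$.

(3) By Lemma \ref{homog}\,(2), $\mu^*A$ has positive square on $\Pi$. A curve disjoint from it has negative square, so it is the unique negative section of $\Pi$.
\end{proof}

\subsection{Divisible pairs}

Call a pair \emph{divisible} if $L$ is nef and $A\sim jN$ for some $N\in\Pic(X)$ and some $j\geq2$.

\begin{prop}\label{divisible}
If $(X,A)$ is divisible, then $j=2$ and $|N|$ defines a morphism $g\colon X\to\bbP^{k+1}$, $k\geq3$, with $A=g^{-1}(Q^k)$. Outside a finite set disjoint from $Q^k$, the morphism $g$ is a trivial bundle with rational homogeneous fiber $B$.
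\end{prop}

\begin{proof}
If $L=0$, then $A$ is a fiber of a morphism $X\to\bbP^1$. This morphism has a section by \cite{GHS03}, which is impossible as $j\geq2$. So $N$ is nef and $N^2\not\equiv0$. Thus $H^1(X,iN)=0$ for $i<0$ by Kawamata--Viehweg vanishing, and then for all $i$ by Lemma \ref{homog}\,(1). The section rings therefore satisfy $R(X,N)/(s)=R(A,N|_A)$, and $H^0(X,N)=H^0(A,N|_A)$. Let $V$ be the dual of this space. Let $g$ be the rational map given by $|N|$, and $x\in V\otimes H^0(X,N)$ its vector of coordinates. It is defined along $A$, where it induces a contraction $A\to A'$ onto a homogeneous space.

\emph{Step 1: $j=2$ and $g$ is a morphism.} Suppose that $g(X)=A'$. Resolve $g$ away from $A$, and let $X_a$ be the component of a general fiber which meets $A$. For a coordinate $x_0$ not vanishing at $a$, the sections $s$ and $x_0^j$ define a morphism $X_a\to\bbP^1$. One of its fibers is the homogeneous space $A\cap X_a$. Again \cite{GHS03} gives a curve of degree one on $A$, a contradiction.

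Hence some $q$ in the space $I_2$ of quadrics containing $A'$ has $q(x)\neq0$. Since $q(x)$ is divisible by $s$, we get $j=2$, and we may assume $q(x)=s$. So $R(X,N)$ is generated in degree one, and $g$ is a morphism onto $Z=\operatorname{Proj}R(X,N)$, with $A'=Z\cap\{q=0\}$ as schemes.

\emph{Step 2: $(Z,A')=(\bbP^{k+1},Q^k)$.} Define $\epsilon\in I_2^*$ by $q'(x)=\epsilon(q')s$. Let $\sN$ be the normal bundle of $A'$ in projective space. As $I_2$ generates $\sN^*(2)$, the $G$-module $H^0(\sN(-2))$ embeds in $I_2^*$, and also in every fiber of $\sN(-2)$. It contains $\epsilon$, which comes from $\sN^*(2)\to\sN^*_{A'/Z}(2)=\sO_{A'}$.

Let $\omega$ be the highest weight of $V$. The weights of the fiber of $\sN(-2)$ at the highest weight line have the form $\omega+\nu$, with $\nu$ a weight of $V$. If $\mu=\omega+\nu$ is antidominant, then
\[
|\omega|^2\geq|\nu|^2=|\mu-\omega|^2\geq|\mu|^2+|\omega|^2,
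\]
so $\mu=0$. Thus $G$ acts trivially on $H^0(\sN(-2))$, and $\ker\epsilon$ is $G$-stable. The zero locus of $\ker\epsilon$ contains $Z$ and meets $\{q=0\}$ in $A'$. So $Z$ is one of its components, and is $G$-stable. The singular locus of $Z$ misses the ample divisor $A'$, so it consists of finitely many $G$-fixed points. There are none, since $V$ is irreducible. Theorem \ref{watanabe} now gives the claim.

\emph{Step 3: $A=Q^k\times B$.} The simple factor of $G$ acting on $Q^k$ is orthogonal or $G_2$, and the complete flag variety of $G_2$ has pseudoindex two. So if $Q^k$ is not a factor of $A$, then $A$ carries a tautological isotropic subbundle of $V\otimes\sO_A$, of rank $i\geq2$, containing the line spanned by $x$. Let $D$ be the dual of its determinant, and $u\in\bigwedge^iV\otimes H^0(A,D)$ its Pl\"ucker vector.

Since $H^2(A,-L)=H^2(Q^k,\sO(-2))=0$, the bundle $D$ extends to the scheme $2A$. So does $u$, by Lemma \ref{homog}\,(1). The sections $x\wedge u$ and $x\,\lrcorner\,u$ vanish on $A$. They vanish on $2A$ too, because $D-N|_A$ is not nef and hence has no sections. Therefore
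\[
su=q(x)u=x\,\lrcorner\,(x\wedge u)+x\wedge(x\,\lrcorner\,u)=0\quad\text{on }2A.
\]
This is absurd, as $u$ vanishes nowhere.

\emph{Step 4: triviality.} The bundle $D=-K_{X/Z}$ restricts to $-K_B$ on $A$. By Lemma \ref{extension}, its sections on $A$ extend to a Zariski neighborhood. Since $H^0(A,iD-tL)=0$ for $t>0$, the extensions satisfy the equations of the anticanonical model of $B$. They define a morphism $\psi$ to $B$ near $A$. The map $(g,\psi)$ to $Z\times B$ is an isomorphism on the fibers over $Q^k$. Hence it is an isomorphism over an open neighborhood of $Q^k$, whose complement is finite.
\end{proof}

\begin{remark}
Conversely, if $A''\simeq\bbP^k\times B$ has normal bundle $h$, then $|A''|$ maps $X$ onto $\bbP^{k+1}$, and Step 4 applies to $A''$. So a general member of $|2A''|$ is $Q^k\times B$, and each such Fano pair with $k\geq3$ gives an example of case (4).
\end{remark}

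\section{Proof of Theorem \ref{main}}

We recall that an extremal contraction of a Fano manifold with fibers of dimension at most one has smooth target, and is a conic bundle or the blow-up of a smooth center of codimension two \cite{And85,Wis91}. We treat the possible contractions in turn.

\subsection{Case of $\bbP^1$-bundles}

\begin{prop}\label{pone}
Let $(X,A)$ be a pair, and $f\colon X\to Y$ a $\bbP^1$-bundle which is finite of degree $e\geq2$ on $A$. Then the pair is divisible, $e=2$ and $Y\simeq\bbP^k\times B$. The cover $A\to Y$ is branched along $Q^{k-1}\times B$, and $L=2f^*h$.
\end{prop}

\begin{proof}
The cover $A\to Y$ is not \'etale, so $L$ is nef and non-zero by Lemma \ref{ruling}\,(1). Lemma \ref{extension} gives a prime divisor $\Gamma$ disjoint from $A$. It is finite over $Y$, and of degree one by Lemma \ref{ruling}\,(3), so it is a section. If $\sL$ is its conormal bundle, then $A\sim eN$ with $N=\Gamma+f^*\sL$.

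By Proposition \ref{divisible}, $e=2$ and a general member of $|N|$ is $\bbP^k\times B$ with normal bundle $h$. This member is disjoint from $\Gamma$, so it is a section. Thus $Y\simeq\bbP^k\times B$ and $\sL=h$. Finally $K_{A/Y}=f^*\sL$, so the branch divisor is a smooth member of $|2h|$.
\end{proof}

\begin{cor}\label{bisection}
Let $(X,A)$ be a pair, and $f\colon X\to Y$ a conic bundle which is finite on $A$. If $K_X+A$ has degree zero on all components of fibers, then $(X,A)$ is as in Theorem \ref{main}\,(3).
\end{cor}

\begin{proof}
The double cover $A\to Y$ embeds in the $\bbP^1$-bundle $\bbP(f_*\sO_A)$, so it is described by Proposition \ref{pone}. In particular $L=f^*\lambda$ for some $\lambda$, and $f_*\sO_A=\sO_Y\oplus\sO_Y(-h)$. The sequence
\[
0\to\sO_Y(-\lambda)\to f_*\sO_X(A-f^*\lambda)\to f_*\sO_A\to0
\]
splits by Lemma \ref{homog}\,(1). Its middle term embeds $X$ as a family of conics. The class of $X$ is determined by the class $2\xi+2h$ of $A$ in $\bbP(f_*\sO_A)$.
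\end{proof}

\subsection{Case of conic bundles}

Let $(X,A)$ be a pair with $X$ Fano, and let $f\colon X\to Y$ be a conic bundle, finite on $A$, with discriminant $\Delta\neq0$. Put $\zeta=-K_{X/Y}$ and $\sV=f_*\sO_X(\zeta)$. Then $\det\sV=-\Delta$, the variety $X\subset\bbP(\sV)$ is defined by some $q\in H^0(S^2\sV(\Delta))$, and $f_*(\zeta^2)\equiv-\Delta$.

Let $\Theta\equiv k\zeta+f^*u$ be a prime divisor, finite of degree $e=2k$ over $Y$. Then $f_*(\Theta^2)\equiv4ku-k^2\Delta$. Let $C\subset Y$ be a general curve, and $\Theta_C$ the restriction of $\Theta$ to $f^{-1}(C)$. If $\Theta$ has at most $p$ points over a general point of each component of $\Delta$, then the Hurwitz and adjunction formulas give
\begin{equation}\label{hurwitz}
(e-p)\,\Delta\cdot C\ \leq\ \deg\omega_{\Theta_C/C}\ =\ \Bigl(1-\frac1e\Bigr)\Theta_C^2+\frac e4\,\Delta\cdot C .
\end{equation}

\begin{lemma}\label{four}
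Suppose that $A\sim2\zeta+f^*u$. Then $f_*(A^2)\cdot\gamma>0$ for every curve class $\gamma$ which is positive on the non-zero effective divisors of $Y$.
\end{lemma}

\begin{proof}
Otherwise $(2u-\Delta)\cdot\gamma\leq0$. Since $H^1(Y,u-\Delta)=0$, the divisor $A$ is cut out on $X$ by some $q'\in H^0(S^2\sV(u))$. The determinant of $q'$ is a section of $3u-2\Delta$, which has negative degree, so it vanishes. On the generic fiber, $q=q'=0$ consists of four distinct points. So $q'$ defines two distinct lines whose common point is not on $X$.

Let $\sO_Y(-w)\subset\sV^*$ be the kernel of $q'$. It is a subbundle on an open set $Y^\circ$ with complement of codimension at least two. Restricting $q$ to it shows that $2w+\Delta$ is effective. The discriminant of the form induced by $q'$ on $\sV^*/\sO_Y(-w)$ is a non-zero section of
\[
2u-2(\Delta+w)=(2u-\Delta)-(2w+\Delta).
\]
This class has non-positive degree on $\gamma$, so the section vanishes nowhere. The two lines thus define an \'etale double cover of the simply connected manifold $Y^\circ$. Hence $A$ is reducible, a contradiction.
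\end{proof}

\begin{prop}\label{conic}
If $f$ is elementary and $A$ has degree $e>2$ over $Y$, then $(X,A)$ is divisible.
\end{prop}

\begin{proof}
The two components of a singular fiber are numerically equivalent. So $e=2k$ and $A\sim k\zeta+f^*u$, with $k\geq2$. The lines in the fibers over $\Delta$ form finitely many rulings. Let $C\subset Y$ be a general complete intersection of members of one very ample system.

\emph{Case 1: $A_C^2>0$.} Lemma \ref{extension} applies, with $H$ close to the pull-back of that system. It gives a prime divisor $\Gamma$ disjoint from $A$. This divisor is finite over $Y$, so $A\equiv c\Gamma+f^*\lambda$ and $L\equiv f^*\lambda$, for some $c$ and some $\bbQ$-divisor $\lambda$.

Suppose that $L$ is not nef. If a ruling has two sections $\Sigma_1,\Sigma_2$, then $m_1N_1\equiv\lambda|_T\equiv-m_2N_1$ by Lemma \ref{ruling}\,(2), which forces $L=0$. So $A$ meets each line in a single point, and $f_*K_{A/Y}-(e-2)\Delta$ is effective. On the other hand $f_*K_{A/Y}\equiv(e-1)\lambda+\frac e4\Delta$, as in \eqref{hurwitz}. Thus $\lambda$ is numerically an effective $\bbQ$-divisor, and $L$ is nef after all.

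By Lemma \ref{ruling}\,(3), we can now apply \eqref{hurwitz} to $\Gamma$ with $p=2$. As $\Gamma_C^2<0$, its degree $e'$ is even and satisfies $e'-2<e'/4$. So $e'=2$, and $A\sim k\Gamma+f^*\lambda$ with $\lambda\in\Pic(Y)$. Put $\sM=\sO_\Gamma(-\Gamma)$ and let $\nu\in\Pic(Y)$ be its norm. Then $k\sM=f^*\lambda$, so $k\nu=2\lambda$.

If $k\geq3$, then $\lambda$ and $A$ are divisible by $k/\gcd(k,2)\geq2$. If $k=2$, then $2\sM=f^*\nu=\sM+\iota^*\sM$, where $\iota$ is the involution of $\Gamma$ over $Y$. So $\sM$ admits an $\iota$-linearization. The branch locus is connected, so we can choose it to be trivial over the fixed points, and $\sM$ descends to $Y$. Thus $\lambda=\nu$ and $A$ are divisible by two.

\emph{Case 2: $A_C^2\leq0$.} Lemma \ref{four} gives $k\geq3$. If $L$ is not nef, then \eqref{hurwitz} holds for $A$ with $p=4$, by Lemma \ref{ruling}\,(2). It gives $e-4\leq e/4$, a contradiction. So $L$ is nef, and hence $L=0$. Then $A$ is nef, $A^2=0$ and $A\equiv k(\zeta+\frac14f^*\Delta)$. It suffices to prove that $\Delta$ is divisible by two, since $2A$ is then divisible by $k$. We use the Harder--Narasimhan filtration of $\sV$, as Liu does for the spinor tenfold in \cite[Appendix A]{Liu20}.

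The contraction defined by $\Delta$ is equidimensional, with image of dimension at least two, because this is so on $A$. Hence $\Delta$ is ample on a general complete intersection surface of large degree in $Y$. By the Lefschetz theorem it suffices to prove divisibility on this surface, to which we now restrict.

The relation $(\zeta+\Delta/4)^2(2\zeta+\Delta)=0$ on $\bbP(\sV)$ shows that $\sV$ has Chern roots $-\Delta/4,-\Delta/4,-\Delta/2$. Let $\mu_1\geq\mu_2\geq\mu_3$ be its Harder--Narasimhan slopes with respect to $\Delta$, counted with multiplicity and divided by $\Delta^2$. Apply Bogomolov's inequality \cite[Theorem 3.4.1]{HL10} and the Hodge index theorem to the graded pieces. We get
\begin{equation}\label{bog}
\textstyle\sum\mu_i=-1,\qquad\sum\mu_i^2\geq2\operatorname{ch}_2(\sV)/\Delta^2=\frac38 .
\end{equation}
If $\mu_1>\mu_2$, the destabilizing subsheaf $\sO(D_1)$ gives an effective divisor $\zeta-f^*D_1$. Intersecting it with $A\cdot f^*\Delta$ gives $\mu_1\leq-\frac14$.

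If $\mu_2>\mu_3$, the last quotient, with first Chern class $D_3$, gives a rational section of $\bbP(\sV)$. If it lay in $X$, nefness of $A$ would give $\mu_3\geq-\frac14$, which is impossible. So $q$ gives a non-zero section of $2D_3+\Delta$, and $\mu_3\geq-\frac12$.

It follows that $\mu_1\leq-\frac14$ in all cases. By strict convexity, \eqref{bog} now forces $(\mu_1,\mu_2,\mu_3)=(-\frac14,-\frac14,-\frac12)$. The effective divisor $2D_3+\Delta$ then has degree zero, so $\Delta=-2D_3$.
\end{proof}

\subsection{Case of blow-ups}

Let $(X,A)$ be a pair with $X$ Fano, and let $\sigma\colon X\to X_1$ be a birational contraction of an extremal ray on which $A$ is positive. If $\sigma$ contracted a curve of $A$, then contracted curves would cover $A$, and $A$ would be negative on the ray. So $\sigma$ is finite on $A$, and its fibers have dimension at most one. Hence it is the blow-up of a smooth center $S\subset A_1:=\sigma(A)$ of codimension two in $X_1$. Let $\pi\colon E\to S$ be the exceptional divisor, with fiber $\ell$, and put
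\[
m=A\cdot\ell,\qquad W=A\cap E,\qquad M=E|_A .
\]
Then $W$ is connected and finite of degree $m$ over $S$, the class $M$ is nef and non-zero, and $\sigma^*A_1=A+mE$. The next lemma follows \cite[Lemma 3.1]{CD15}.

\begin{lemma}\label{second}
The manifold $X_1$ is Fano. Let $\varphi\colon X_1\to Y$ be the contraction of an extremal ray on which $A_1$ is positive. Then either
\begin{enumerate}
\item[$(\alpha)$] $\varphi$ is a $\bbP^1$-bundle, finite on $A_1$, which embeds $S$ as a divisor $\Delta\subset Y$; or
\item[$(\beta)$] $\dim Y\leq n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $\sigma^*(-K_{X_1})=-K_X+E$ is ample on $A$ and positive on curves not in $E$. As $S\subset A_1$ and the cone of curves of $X_1$ is spanned by finitely many curves, $X_1$ is Fano.

If $\varphi$ is not finite on $A_1$, then it is of fiber type, as above. The fibers of $A\to Y$ then have dimension at least two, and we get $(\beta)$. Otherwise the fibers of $\varphi$ have dimension at most one. A contracted curve is not contained in $S$, and its strict transform has positive anticanonical degree. So contracted curves of anticanonical degree one miss $S$. If they exist, they sweep out a divisor whose pull-back to $A$ is non-zero and disjoint from $W$, contrary to Lemma \ref{homog}\,(3). Thus $\varphi$ is a $\bbP^1$-bundle, and each fiber meets $S$ in a scheme of length at most one.
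\end{proof}

In case $(\alpha)$, the map $f=\varphi\circ\sigma$ is a conic bundle with $f^*\Delta=E+\widehat E$. Contracting $\widehat E$ gives the elementary transform $\widehat X_1\to Y$, which is again a $\bbP^1$-bundle. We put a hat on all objects attached to $\widehat E$.

In case $(\beta)$ we have a Lefschetz theorem. Let $D\subset X_1$ be effective and $\varphi$-ample. Its complement is covered by $\dim Y+1$ affine open sets, so it has no homology above degree $n+\dim Y$. By duality,
\begin{equation}\label{lefschetz}
H^i(X_1,D;\bbZ/j)=0\qquad\text{for }i\leq2\text{ and all }j.
\end{equation}

\begin{lemma}\label{root}
Let $\Sigma\subset E$ be a smooth prime divisor with $\deg\sN_{\Sigma/E}\leq0<\deg E|_\Sigma$ for some polarization. If $\Gamma\subset X$ is a reduced effective divisor with $\Gamma|_E=j\Sigma$ and $j\geq1$, then $j=1$.
\end{lemma}

\begin{proof}
Suppose that $j\geq2$. We construct compatible effective Cartier divisors $\Sigma^{(i)}$ on the schemes $iE$, with $\Sigma^{(1)}=\Sigma$ and $j\Sigma^{(i)}=\Gamma|_{iE}$. Given $\Sigma^{(i)}$, let $v$ and $\gamma$ be local equations of $E$ and $\Gamma$, and let $u$ lift an equation of $\Sigma^{(i)}$. Then $\gamma=\epsilon u^j+v^ia$ with $\epsilon$ a unit. Replacing $u$ by $u+v^ib$ changes $a$ by $-j\epsilon u^{j-1}b$ modulo $v$. So $\Sigma^{(i+1)}$ exists locally if and only if $a\in(u^{j-1},v)$, and it is then unique.

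The classes of $a$ modulo $(u^{j-1},v)$ glue to a section of $\Gamma-iE$ on $(j-1)\Sigma\subset E$. This sheaf is filtered by the line bundles $(t\Sigma-iE)|_\Sigma$, $2\leq t\leq j$, which have negative degree. So the obstruction vanishes for every $i$. Hence $\gamma$ is a unit times a $j$-th power in the completed local ring at a point of $\Sigma$. This contradicts the reducedness of $\Gamma$.
\end{proof}

\begin{prop}\label{blowup}
If $m\geq2$, then $(X,A)$ is divisible.
\end{prop}

\begin{proof}
Fix $\varphi$ as in Lemma \ref{second}. In case $(\alpha)$, suppose that $\widehat m\leq1$. Then $A$ embeds in $\widehat X_1$, with degree $m+\widehat m$ over $Y$. By Proposition \ref{pone} we have $\widehat m=0$, and $(\widehat X_1,A)$ is divisible. Hence so is $(X,A)$. In case $(\alpha)$ we may therefore assume $\widehat m\geq2$, so that our arguments on $E$ also apply to $\widehat E$.

If $L$ is nef, then $|A|$ is free. By local rigidity we may then replace $A$ by a nearby member, and assume that $W$ is smooth.

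\smallskip
\emph{Case 1: $L$ is not nef.} By Lemma \ref{ruling}\,(2), $W_0=W_{\rm red}$ is \'etale of degree at most two over $S$. It is connected, so $W=jW_0$. If $j\geq2$, we use the tangency argument of \cite{Tsu06}: the divisors $A$ and $E$ are tangent along $W_0$, so $\sN_{W_0/A}\simeq\sN_{W_0/E}$. Then $M|_{W_0}=L|_{W_0}$, and $L$ is nef by Lemma \ref{homog}\,(2). Hence $j=1$, and $W\to S$ is an \'etale double cover, with involution $\iota$.

In case $(\beta)$, glue two copies of $A$ along $W$ by $\iota$. This gives a connected unramified double cover of the topological space $A_1$. But $H^1(A_1,\bbZ/2)=0$ by \eqref{lefschetz}, a contradiction.

In case $(\alpha)$ we get $m=\widehat m=2$, so $A\sim2\zeta+f^*u$. Let $H$ be ample on $Y$. Since $N_1+N_2=0$ for both rulings,
\[
f_*(A^2)\cdot\Delta\cdot H^{n-3}=A^2\cdot(E+\widehat E)\cdot f^*H^{n-3}=0 .
\]
This contradicts Lemma \ref{four}. So Case 1 does not occur.

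\smallskip
\emph{Case 2: $L=0$.} Then $A$ is a fiber of a morphism $g\colon X\to\bbP^1$, and $g|_E$ has connected fibers. Let $\Sigma_t$ be a fiber of $g|_E$ with its reduced structure. On the ruled surface over a general curve of $S$ we have $W^2=W\cdot\Sigma_t=0$, so $\Sigma_t$ and $K_{E/S}$ are numerically proportional to $W$ there. By adjunction the discriminant of the finite map $\Sigma_t\to S$ has degree zero, so this map is \'etale. In particular $\Sigma_t$ is smooth and irreducible, and $g^*t|_E=j_t\Sigma_t$.

The map $\ell\to\bbP^1$ has degree $m\geq2$, so it has at least two branch points $t$, and at these $j_t\geq2$. Lemma \ref{root} applies to $\Sigma_t$, since $M|_W$ has positive degree. It shows that exactly one component of $g^*t$ meets $E$, and that this component has multiplicity $j_t$. By \cite{GHS03} the fiber also has a component of multiplicity one, which must miss $E$.

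So $X_1$ contains two prime divisors disjoint from each other and from $A_1$. They are finite over $Y$, so we are in case $(\alpha)$. Over a general curve of $Y$, the divisor $A_1$ has positive square, because $\sigma^*A_1|_A=mM$. We get two curves of negative square on a geometrically ruled surface. So Case 2 does not occur either.

\smallskip
\emph{Case 3: $L$ is nef and non-zero.} By Lemma \ref{extension}, some prime divisor disjoint from $A$ meets $E$. By Lemma \ref{ruling}\,(3), all such divisors meet $E$ set-theoretically in the same section $\Sigma$ of $\pi$. Let $\sL\in\Pic(S)$ be its conormal bundle in $E$. Then
\[
A|_E=m(\Sigma+\pi^*\sL),\qquad E|_E=-\Sigma+\pi^*M_S
\]
for some $M_S\in\Pic(S)$. Thus $L|_W=m\pi^*\sL$ and $M|_W=\pi^*M_S$. So $\sL$ and $M_S$ are nef of positive degree, and $E|_\Sigma=\sL+M_S$. By Lemma \ref{root}, there is exactly one prime divisor $\Gamma$ which misses $A$ and meets $E$, and $\Gamma|_E=\Sigma$. In particular $\Gamma\simeq\Gamma_1:=\sigma(\Gamma)$.

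\smallskip
\emph{Case 3a: $(\beta)$ holds and $\Gamma_1$ is $\varphi$-ample.} The class $A_1|_{\Gamma_1}=mE|_\Gamma$ is divisible by $m$. By \eqref{lefschetz}, so is the class of $A_1$ in $H^2(X_1,\bbZ)=\Pic(X_1)$. Hence so is $A$.

\smallskip
\emph{Case 3b: $(\beta)$ holds and $\Gamma_1$ is $\varphi$-trivial.} Then $S\subset\Gamma_1$ does not dominate $Y$. A general fiber $V$ of $\varphi$ therefore meets $A_1$ in a smooth connected ample divisor, and $A\to Y$ is a homogeneous projection. As $M=\sigma^*\Gamma_1|_A$ is trivial on its fibers, $W$ is the preimage of a smooth divisor $Y_0\subset Y$.

For $y\in Y_0$, the fiber $F=W_y$ is finite and flat of degree $m$ over $S_y$, so $S_y$ is smooth. Its normal bundle in $E_y$ is $L|_F=\sigma^*A_1|_F$, which is ample. Proposition \ref{pone}, applied to $(E_y,F)$, gives $m=2$, $F=Q^k$, $S_y=\bbP^k$ and $\sL|_{S_y}=\sO(1)$. So $S=\bbP(\sV_0)$ over $Y_0$, with tautological class $\sL$.

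Since $K_{W/S}=\pi^*\sL$, the branch divisor of $W\to S$ is numerically $2\sL$. It is a family of smooth quadrics, so $\det\sV_0\equiv0$. Thus $K_{W/Y_0}\equiv-k\pi^*\sL$, and Lemma \ref{homog}\,(2) gives $-2K_{A/Y}=kL$. In particular $-K_{A/Y}$ is nef.

The weight of $-K_{A/Y}$ is a combination, with positive coefficients, of the simple roots in the Dynkin diagram of $F$. It is therefore negative on any other simple coroot adjacent to that diagram. So the diagram of $F$ is a component of that of $G$, that is, $A=Q^k\times Y$, and $L$ is the pull-back of $\sO_{Q^k}(2)$. By Theorem \ref{watanabe}, $V=\bbP^{k+1}$, and the restriction $H^0(X,A)\to H^0(V,\sO(2))$ is bijective. The image of $X$ under $|A|$ has dimension $k+1$, so it equals the embedded image of $V$. Hence $A$ is the pull-back of a quadric in $\bbP^{k+1}$, and is divisible by two.

\smallskip
\emph{Case 3c: $(\alpha)$ holds.} A divisor disjoint from $A$ dominates $Y$, so it meets $E$ or $\widehat E$. Thus $\Gamma$ and $\widehat\Gamma$ are the only prime divisors disjoint from $A$.

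Suppose that $\Gamma=\widehat\Gamma$. Then $\Gamma\sim\zeta+f^*u$ is an irreducible double cover of $Y$, with branch divisor of class $2u$. So $u$ is nef and non-zero. On $E\cap\widehat E\simeq\Delta$ we have $\zeta\equiv0$ by adjunction, hence $\Gamma\equiv u$ and $A\equiv m(u+\sL)$. If $n\geq4$, the equality $A\cdot\Gamma=0$ shows that $u\cdot\sL$ has degree zero on $\Delta$. So $f^*u\cdot L\cdot M$ has degree zero on $A$. By Lemma \ref{homog}\,(4) and symmetry, $L$, $M$ and $\widehat M$ are proportional. This also holds for $n=3$, where $A=\bbP^2$. But $A$, $E$ and $\widehat E$ are linearly independent in $\Pic(X)$. So the kernel of $\Pic(X)\to\Pic(A)$ has rank at least two, contradicting Lemma \ref{extension}\,(1).

Hence $\Gamma\cap\widehat E=\widehat\Gamma\cap E=\emptyset$, and $\Gamma$ and $\widehat\Gamma$ are sections of $f$. They are disjoint, since they do not meet over $\Delta$, and $\Delta$ meets every divisor of $Y$. Let $\nu,\widehat\nu\in\Pic(Y)$ be their conormal bundles. Then
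\[
A\sim m\Gamma+\widehat m\widehat\Gamma+f^*\lambda,\qquad\lambda=m\nu=\widehat m\widehat\nu .
\]
So $A$ is divisible by $\gcd(m,\widehat m)$.

Suppose that this number is one. Then $\nu=\widehat m\lambda_0$ and $\widehat\nu=m\lambda_0$, with $\lambda_0$ nef and non-zero. By Lemma \ref{extension}, a section of $f^*\lambda_0|_A$ extends to $X\setminus(\Gamma\cup\widehat\Gamma)$. The extension has no poles, because $\lambda_0-i\nu$ and $\lambda_0-i\widehat\nu$ have no sections for $i\geq1$. So all sections of $f^*\lambda_0|_A$ come from $Y$. Its section ring is generated in degree one, so the same holds for $f^*\nu|_A$.

On the other hand, $H^1(Y,\nu)=0$, so $f^*\nu$ has a rational section whose polar divisor is $\Gamma$. It is an affine coordinate on a general fiber, and so separates the points of $A$ in that fiber. This contradiction ends the proof.
\end{proof}

\subsection{Case of fibers of higher dimension}

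\begin{prop}\label{fibration}
Let $(X,A)$ be a pair with $X$ Fano, and let $\varphi\colon X\to Y$ be a contraction of fiber type. Suppose that $A$ is $\varphi$-ample and not finite over $Y$. Then $\varphi$ is as in Theorem \ref{main}\,(1), except possibly for the ampleness condition in (1a).
\end{prop}

\begin{proof}
For a general fiber $V$, the ample divisor $F=A\cap V$ is connected. So $p=\varphi|_A$ is a homogeneous projection, and $(V,F)$ appears in Theorem \ref{watanabe}. By relative Kodaira vanishing,
\[
\textstyle\bigl(\bigoplus_{j\geq0}\varphi_*\sO_X(jA)\bigr)/(s)=\bigoplus_{j\geq0}p_*(jL).
\]
Since $s$ is not a zero divisor, generators and relations lift. Thus $X$ embeds in $\bbP(\sV)$, where $\sV=\varphi_*\sO_X(A)$ is an extension of $\sE=p_*L$ by $\sO_Ys$. Locally on $Y$ we trivialize $(A,L)$ and split this extension. Then $X$ is defined by equations
\begin{equation}\label{equations}
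q(x)+s\,l_y(q)(x)+s^2c_y(q)=0,\qquad q\in I_2(F),
\end{equation}
where $I_2(F)$ is the space of quadrics containing $F$. Here $l_y(q)$ is a linear form and $c_y(q)$ is a scalar, both linear in $q$ and regular in $y$.

In case (1) of Theorem \ref{watanabe} there are no equations, and we get (1a). In case (2) there is one equation, and it is nondegenerate on $\sE^*\subset\sV^*$. The orthogonal complement of $\sE^*$ splits $\sV$, and the equation becomes $q+cs^2$. Since $X$ is smooth, we get (1b).

In the remaining cases the restriction $\Aut(V,F)\to\Aut(F)$ is bijective: both groups are $PO_{k+2}$ (for $F=Q^k$), $PGL_{k+1}\rtimes\bbZ/2$, $PSp_{2k}$ or $F_4$. Work in the chart $s=1$. A translation by $v$ adds $\partial_vq$ to $l_y(q)$, and the map $v\mapsto(q\mapsto\partial_vq)$ is injective because $F$ is not a cone. After a translation depending regularly on $y$, we may assume that all the $l_y$ lie in a fixed complement of its image.

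Let $(l^0,c^0)$ describe one general fiber. Any other general fiber is isomorphic to it by a map which is the identity on $F$. Such a map is a homothety composed with a translation, and the translation is trivial by our normalization. So $(l_y,c_y)=(tl^0,t^2c^0)$ for some $t=t(y)$. Moreover $l^0\neq0$, since otherwise $x\mapsto-x$ would be a non-trivial automorphism of $V$ fixing $F$ pointwise. Hence $t$ extends to a regular function, and the formula holds for all $y$.

If $t(y_0)=0$, all the equations \eqref{equations} vanish to order two at $(x,y)=(0,y_0)$, and $X$ is singular there. So $t$ is invertible. Rescaling $x$ by $t$ trivializes the family, and we get (1c).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{converse}, it remains to show that a pair with $X$ Fano is on the list. Suppose first that it is not divisible.

If $A$ is positive on a birational extremal ray, then $m=1$ by Proposition \ref{blowup}. So $A\simeq A_1$, and $X$ is the blow-up of the Fano manifold $X_1$ along a smooth divisor of $A_1$. If there is no such ray, put $(X_1,A_1)=(X,A)$. In both cases all extremal rays of $X_1$ on which $A_1$ is positive are of fiber type, by Lemma \ref{second}.

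Let $\tau>0$ be maximal such that $-K_{X_1}-\tau A_1$ is nef, and let $\varphi\colon X_1\to Y$ be the contraction defined by this divisor. Then $A_1$ is $\varphi$-ample, $\varphi$ is of fiber type, and \eqref{tau} holds on $X_1$. The last fact gives the ampleness condition whenever $\varphi$ has the form (1a).

If $\varphi$ is not finite on $A_1$, Proposition \ref{fibration} puts $(X_1,A_1)$ in case (1). Then $(X,A)$ is in case (1) or (2).

If $\varphi$ is finite on $A_1$, of degree $e$, then it is elementary. Indeed, $A_1$ surjects onto the target of any elementary contraction through which $\varphi$ factors, so this target is finite over $Y$. Thus $\varphi$ is a conic bundle. There are three possibilities.
\begin{itemize}
\item $e=1$. Then $A_1$ is a section, there are no singular fibers, and $X_1=\bbP(\varphi_*\sO(A_1))$ is of type (1a). We are again in case (1) or (2).
\item $e\geq2$ and $X=X_1$. Propositions \ref{pone} and \ref{conic} give $e=2$, and Corollary \ref{bisection} gives case (3).
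\item $e\geq2$ and $X\neq X_1$. Then $(\alpha)$ holds, and $e=2$ by Proposition \ref{pone}. So $m=\widehat m=1$, and Corollary \ref{bisection} applied to $X\to Y$ gives case (3).
\end{itemize}

Suppose now that $(X,A)$ is divisible. By Proposition \ref{divisible}, $A\simeq Q^k\times B$ and $A\sim2A''$, where $A''\simeq\bbP^k\times B$ is the preimage of a general hyperplane. Its normal bundle $h$ is primitive, so $(X,A'')$ is a pair which is not divisible. We are in case (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
In case (1) of Theorem \ref{main}, the base $Y$ is a point or $A$, which gives (i) and (ii). Case (2) gives (iii). In case (3), $B$ is a point and $\lambda=ah$. For $a\geq3$ the equation of $X$ cannot involve the first coordinate, so $X$ would be singular. This gives (iv).

In case (4), apply the previous cases to $A''=\bbP^{n-1}$ with normal bundle $\sO(1)$. We find $\bbP^n$, its blow-up at a point, or a variety as in (v). The first yields a pair $(X,A)$ in (i), and the second yields a pair in (iv) by Corollary \ref{bisection}.
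\end{proof}

\end{document}
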